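\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{\Bbbk}
\newcommand{\T}{\mathsf T}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\chr}{\operatorname{char}}

\begin{document}

\title{The Ext-algebra of an arbitrary infinitesimal deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
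Let $A_f$ be the infinitesimal deformation of a finite dimensional algebra $A$ given by a Hochschild $2$-cocycle $f$. With no assumption on $f$, we give a closed formula for an $A_\infty$-model of the Ext-algebra of $A_f$, in terms of the $A_\infty$-structure of the Ext-algebra of $A$ and the cocycle that $f$ induces on it. A condition in degree three decides exactly when a simple rule gives the terms of the minimal projective resolutions over $A_f$. In characteristic zero it also decides when the Ext-algebra stays noetherian. An example shows that it can fail, and that finite generation can then be lost.
\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ be a finite dimensional algebra over a field $\K$. The Yoneda product turns $\Ext^*_A(M,M)$ into a graded algebra for every $A$-module $M$. When $M$ is the direct sum $S$ of the simple modules, this Ext-algebra records the terms of their minimal projective resolutions. Being the cohomology of a dg algebra, it also has higher products, which make it an $A_\infty$-algebra, see \cite{Ka,Ke}. We study how all this structure changes when $A$ is deformed.

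The deformations of $A$ over $\K[t]/(t^2)$ are the algebras $A_f$ attached to Hochschild $2$-cocycles $f$, see \cite{G}. Redondo, Rom\'an and Rossi Bertone \cite{RRR} computed the Ext-algebra of $A_f$ under either of two hypotheses. Under their condition $(\ast A)$ it is the space $\Ext^*_A(S,S)\otimes\K[x]$, with a product whose formula involves certain integers \cite[Theorem 5.2]{RRR}. Under their condition $(\ast B)$ it is $\Ext^*_A(S,S)$, except that two classes of odd degree now multiply to zero \cite[Theorem 5.4]{RRR}. They expected a description of the $A_\infty$-structure, and they left open the rule that gives the terms of the minimal resolutions in general.

Recently Jerez, Redondo and Rom\'an \cite[Theorems B and C]{JRR} found, for every $f$, a complex of Hochschild cochains of $A$ that computes the Hochschild cohomology of $A_f$ with coefficients in an $A$-bimodule. They calculated its cohomology when the Gerstenhaber square $f\circ f$ is zero. These two theorems apply to $\Ext^*_{A_f}(M,M)$ as a vector space, but they do not give its products.

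Our main result, Theorem \ref{main}, removes every hypothesis on $f$ and includes the higher products. Put $E=\Ext^*_A(M,M)$. The cocycle $f$ induces a Hochschild $2$-cocycle $\phi$ of the $A_\infty$-algebra $E$. From $\phi$ and the products of $E$ we build, by the closed formula \eqref{formula}, an $A_\infty$-structure on $E\otimes\K[x]$. We prove that it is quasi-isomorphic to the derived endomorphism algebra of $M$ over $A_f$.

We then determine when the answer simplifies. The cocycles $f$ and $f\circ f$ give classes $\chi\in E^2$ and $\omega\in E^3$. Theorem \ref{dim} shows that
\[
\dim\Ext^n_{A_f}(M,M)\le \dim E^n+\sum_{i<n}\dim\{a\in E^i: a\chi=0\},
\]
with equality for all $n$ \emph{if and only if} $\omega\in E^1\chi$. We call this condition $(\ast C)$. It follows from each of $(\ast A)$, $(\ast B)$ and $f\circ f=0$. Under $(\ast C)$ the Ext-algebra of $A_f$ is an Ore extension of $E$ if $\chi=0$, and of $E/E\chi$ if $\chi$ is a non-zero-divisor (Theorem \ref{ore}). These two cases extend the two theorems of \cite{RRR}.

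Suppose that $\Ext^*_A(S,S)$ is noetherian. Then $\Ext^*_{A_f}(S,S)$ is noetherian if and only if $\chr\K>0$ or $S$ satisfies $(\ast C)$ (Theorem \ref{noeth}). The condition can fail: Example \ref{counter} deforms a quantum complete intersection into an algebra whose Ext-algebra is not even finitely generated. When $(\ast C)$ fails, Theorem \ref{main} still gives the Ext-algebra as the cohomology of an explicit complex, but we do not claim a closed formula for its dimensions.

Several ideas come from earlier work. The element $t$ is an exact zero divisor of $A_f$. For commutative local rings, change of rings along such elements is studied in \cite{AHS,SS}, and operators of degrees two and three appear in \cite{W}. The class $\chi$, and the curved deformation behind $\phi$, belong to Lowen's theory of the characteristic morphism \cite{Lo}. Section \ref{s:cochains} uses twisting cochains in the sense of Brown \cite{Br}. The positive characteristic part of Theorem \ref{noeth} adapts the classical argument for central extensions of $p$-groups, compare \cite{Ev}.

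We fix notation in Section \ref{s:prelim}. Section \ref{s:cochains} constructs a dg Ore extension that computes Ext over $A_f$, and Section \ref{s:res} applies it to minimal projective resolutions. Section \ref{s:smash} develops a smash product for $A_\infty$-algebras. The theorems on Ext-algebras are proved in the last section.

\section{Preliminaries}\label{s:prelim}

The field $\K$ is arbitrary, and $A$-modules and $A_f$-modules are finite dimensional left modules. We use the Koszul sign rule, and $[-,-]$ is the graded commutator.

\subsection{Deformations and cochains}

Fix a Hochschild $2$-cocycle $f\colon A\otimes A\to A$. The algebra $A_f$ is $A\oplus At$, where $t$ is central, $t^2=0$, and the product of $a,a'\in A$ is $aa'+f(a,a')t$. Every algebra that is free over $\K[t]/(t^2)$ and reduces to $A$ modulo $t$ has this form. We regard $A$-modules as $A_f$-modules killed by $t$. The two algebras have the same simple modules. If $P$ is a projective $A$-module, $\hat P$ denotes its projective cover over $A_f$.

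Let $\Lambda_A=\bigoplus_{n\ge0}\Hom_\K(A^{\otimes n},\K)$ be the tensor algebra on the dual space $A^*$, placed in degree one. It has two derivations of degree one,
\begin{align*}
(dc)(a_1,\dots,a_{n+1})&=\sum_{i=1}^n(-1)^{i}c(a_1,\dots,a_ia_{i+1},\dots,a_{n+1}),\\
(Dc)(a_1,\dots,a_{n+1})&=\sum_{i=1}^n(-1)^{i-1}c(a_1,\dots,f(a_i,a_{i+1}),\dots,a_{n+1}).
\end{align*}
We have $d^2=0$ and $dD+Dd=0$: on $A^*$ these identities are associativity and the cocycle condition. The identity of $A$ is an element $\iota_A\in\Lambda^1_A\otimes A$, and it satisfies $d\iota_A+\iota_A^2=0$ and $D\iota_A=f$. The cochain $Df$ is the Gerstenhaber square $f\circ f$.

For an $A$-module $M$, let $\rho_M$ and $f_M=D\rho_M$ be the images of $\iota_A$ and $f$ in $\Lambda_A\otimes\End_\K(M)$. The Hochschild complex
\[
C(M,N)=\Lambda_A\otimes\Hom_\K(M,N),\qquad \delta c=dc+\rho_Nc-(-1)^{|c|}c\rho_M,
\]
computes $\Ext^*_A(M,N)$, and composition of cochains induces the Yoneda product. The dg algebra $C(M,M)$ is the standard model of the derived endomorphism algebra of $M$. We write $C_{A_f}(M,N)$ for the same construction over $A_f$.

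\subsection{$A_\infty$-algebras}

For a graded space $U$, let $\T U=\bigoplus_{n\ge0}U^{\otimes n}$ be the tensor coalgebra, with deconcatenation $\Delta$, counit $\epsilon$ and projection $\pr\colon\T U\to U$. A coderivation $\phi$ is determined by the components $\phi_n\colon U^{\otimes n}\to U$ of $\pr\phi$, for $n\ge0$, and these are arbitrary. We identify $\phi_0$ with $\phi(1)\in U$.

Let $s$ be the suspension, of degree $-1$. An $A_\infty$-structure on $E$ is a coderivation $b$ of $\T sE$ of degree one with $b_0=0$ and $b^2=0$. It is \emph{minimal} if $b_1=0$. A morphism is a map $I$ of dg coalgebras with $I(1)=1$, and it is a quasi-isomorphism if its linear part $I_1$ is. A \emph{Hochschild $2$-cocycle} of $(E,b)$ is a coderivation $\phi$ of degree one with $[b,\phi]=0$; we allow $\phi_0\neq0$. For a dg algebra we put $b_1(sa)=-s\delta a$ and $b_2(sa,sc)=(-1)^{|a|}s(ac)$.

We use two standard facts, see \cite{Ka} and \cite[\S3]{Ke}. First, quasi-isomorphisms are invertible up to homotopy. Second, the cohomology $E$ of a dg algebra $C$ has a minimal $A_\infty$-structure, with morphisms $I\colon E\to C$ and $P\colon C\to E$ inducing the identity in cohomology. Since $(PI)_1=1$, the morphism $PI$ is invertible. Replacing $P$ by $(PI)^{-1}P$, we assume that $PI=1$.

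\section{Cochains for $A_f$-modules}\label{s:cochains}

Let $\Lambda=\Lambda_A[x;D]=\bigoplus_{j\ge0}\Lambda_Ax^j$ be the graded Ore extension with
\begin{equation}\label{rel}
|x|=1,\qquad xc=(-1)^{|c|}cx+Dc\quad(c\in\Lambda_A).
\end{equation}
Then $x^2c=cx^2+D^2c$, so that
\begin{equation}\label{binom}
x^{2r}c=\sum_{k=0}^r\binom rk D^{2k}(c)\,x^{2r-2k}.
\end{equation}
Since $dD+Dd=0$, the rule $dx=0$ makes $\Lambda$ a dg algebra.

View $\iota_A$ in $\Lambda\otimes A_f$ through the linear inclusion $A\subset A_f$, and put $\tau=\iota_A-x\otimes t$. In this algebra $d\iota_A+\iota_A^2=ft$, and $x\iota_A+\iota_Ax=f$ by \eqref{rel}. Hence
\begin{equation}\label{MC}
d\tau+\tau^2=0.
\end{equation}
For an $A_f$-module $M$, let $\tau_M$ be the image of $\tau$ in $\Lambda\otimes\End_\K(M)$. By \eqref{MC} we get complexes
\[
L(M,N)=\Lambda\otimes\Hom_\K(M,N),\qquad \delta g=dg+\tau_Ng-(-1)^{|g|}g\tau_M,
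\]
and composition satisfies the Leibniz rule. There is a unique algebra map $\Lambda_{A_f}\to\Lambda$ that sends $\iota_{A_f}$ to $\tau$, and it commutes with $d$ by \eqref{MC}. It induces chain maps
\[
\Psi\colon C_{A_f}(M,N)\to L(M,N)
\]
which preserve composition.

\begin{proposition}\label{model}
The map $\Psi$ is a quasi-isomorphism for all $A_f$-modules $M$ and $N$.
\end{proposition}

\begin{proof}
A cocycle of degree zero in $L(M,N)$ is a linear map commuting with $A$ and with $t$, that is, an $A_f$-morphism. So $H^0\Psi$ is bijective. Both complexes are exact functors of $M$ and of $N$. By dimension shifting it suffices to prove that $H^nL(A_f,N)=0$ for $n>0$. Filtering $N$ by $tN$, we may assume that $tN=0$.

Let $U_1=\Hom_\K(A_f,N)$, and let $U_0$ be the subspace of maps that vanish on $At$. Precomposition with $t$ kills $U_0$ and induces a bijection $U_1/U_0\to U_0$. Put
\[
G_p=\sum_{j\le p}\Lambda_Ax^j\otimes U_0+\sum_{j<p}\Lambda_Ax^j\otimes U_1 .
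\]
The only term of $\delta$ that raises the exponent of $x$ is $cx^j\otimes g\mapsto\pm cx^{j+1}\otimes gt$, and the other terms preserve $U_0$. So the $G_p$ are subcomplexes, and they form a finite filtration in each degree.

For $p\ge1$, the complex $G_p/G_{p-1}$ has the subcomplex $\Lambda_Ax^p\otimes U_0$, with quotient $\Lambda_Ax^{p-1}\otimes U_1/U_0$. The component of $\delta$ from the latter to the former is bijective, so $G_p/G_{p-1}$ is acyclic. Finally $G_0=C(A,N)$, whose cohomology $\Ext^*_A(A,N)$ lies in degree zero.
\end{proof}

From now on $M$ and $N$ are $A$-modules. Then $\tau_M=\rho_M$, and $L(M,N)=\bigoplus_jC(M,N)x^j$ contains $C(M,N)$ as a subcomplex. In $L(M,M)$ we have $\delta(x^n)=[\rho_M,x^n]$. So \eqref{rel} and \eqref{binom} give
\begin{equation}\label{dx}
\delta x=f_M,\qquad \delta(x^{2r})=-\sum_{k=1}^r\binom rk D^{2k-1}(f_M)\,x^{2r-2k}.
\end{equation}
Applying $\delta$ to \eqref{rel} we obtain
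\begin{equation}\label{central}
\delta Dc+D\delta c=f_Nc-cf_M\qquad(c\in C(M,N)).
\end{equation}
As a complex, $L(M,N)$ has the shape of the one in \cite[Theorem B]{JRR}. The multiplication \eqref{rel} is what we add to it.

\section{Projective resolutions}\label{s:res}

By \eqref{dx}, $f_M$ and $Df_M=(f\circ f)_M$ are cocycles. Denote their classes by
\[
\chi_M\in\Ext^2_A(M,M),\qquad \omega_M\in\Ext^3_A(M,M).
\]
By \eqref{central}, $\chi_Na=a\chi_M$ for every $a\in\Ext^*_A(M,N)$. We say that $M$ satisfies \emph{condition} $(\ast C)$ if
\[
\omega_M\in\Ext^1_A(M,M)\,\chi_M .
\]

\begin{lemma}\label{eta}
The module $M$ satisfies $(\ast C)$ if and only if $L(M,M)$ has a cocycle $\eta=x^2-ux+g$ with $u\in C^1(M,M)$ and $g\in C^2(M,M)$.
\end{lemma}

\begin{proof}
By \eqref{dx}, $\delta\eta=-(\delta u)x+(uf_M+\delta g-Df_M)$.
\end{proof}

Condition $(\ast C)$ holds if $\Ext^3_A(M,M)=0$. It holds if $f\circ f$ is a coboundary, that is, if $A_f$ extends to a deformation over $\K[t]/(t^3)$. It also holds if $\chi_M=0$: when $f_M=\delta g$, the element $(x-g)^2$ is a cocycle as in the lemma.

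Filter $L(M,N)$ by the subcomplexes $\F_p=\bigoplus_{j\le p}C(M,N)x^j$. This filtration is multiplicative and finite in each degree. It gives a spectral sequence
\[
\E_1=\Ext^*_A(M,N)\otimes\K[x]\ \Longrightarrow\ \Ext^*_{A_f}(M,N),
\]
in which $d_r$ lowers the exponent of $x$ by $r$. By \eqref{dx},
\begin{equation}\label{diff}
\begin{gathered}
d_1(ax^{2r})=0,\qquad d_1(ax^{2r+1})=\pm a\chi_Mx^{2r},\\
d_2(ax^{2r})=\pm r\,a\omega_Mx^{2r-2}.
\end{gathered}
\end{equation}
Put $Z^i(M,N)=\{a\in\Ext^i_A(M,N):a\chi_M=0\}$.

\begin{theorem}\label{dim}
For all $A$-modules $M,N$ and all $n\ge0$,
\begin{equation}\label{bound}
\dim\Ext^n_{A_f}(M,N)\le\dim\Ext^n_A(M,N)+\sum_{i<n}\dim Z^i(M,N).
\end{equation}
Equality holds if $n\le1$, and it holds for all $n$ if $M$ or $N$ satisfies $(\ast C)$. Conversely, if equality holds for $N=M$ and $n=2$, then $M$ satisfies $(\ast C)$.
\end{theorem}

\begin{proof}
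Write $e_i=\dim\Ext^i_A(M,N)$ and $z_i=\dim Z^i(M,N)$. By \eqref{diff}, the coefficients of $x^{2r}$ in $\E_2$ form the cokernel of multiplication by $\chi_M$, and those of $x^{2r+1}$ form its kernel. The terms $1$ and $x$ thus contribute
\[
h_n=(e_n-e_{n-2}+z_{n-2})+z_{n-1}=\dim H^n(\F_1)
\]
in total degree $n$. So $\E_2$ has dimension $h_n+h_{n-2}+\cdots=e_n+\sum_{i<n}z_i$ in that degree, which proves \eqref{bound}.

For $r\ge2$, the differential $d_r$ vanishes in total degrees at most one. In total degree two, only $d_2$ on $\Hom_A(M,N)x^2$ can be nonzero. This gives equality for $n\le1$. If $N=M$ and equality holds for $n=2$, then $d_2(x^2)=0$, which is $(\ast C)$.

Suppose that $M$ satisfies $(\ast C)$, and take $\eta$ as in Lemma \ref{eta}. Since $\eta$ is a cocycle with leading term $x^2$, we have
\begin{equation}\label{split}
L(M,N)=\bigoplus_{r\ge0}\F_1\,\eta^r
\end{equation}
as complexes, and each summand is a shifted copy of $\F_1$. Hence \eqref{bound} is an equality. If $N$ satisfies $(\ast C)$, multiply on the left instead.
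\end{proof}

Let $\cdots\to Q_1\to Q_0\to M\to0$ be a minimal projective resolution over $A$. For a simple module $T$, the space $Z^i(M,T)$ is an $\End_A(T)$-submodule of $\Hom_A(Q_i,T)$. So $Q_i$ has a direct summand $K_i$ with $\Hom_A(K_i,T)\simeq Z^i(M,T)$ for all simple $T$.

\begin{corollary}\label{res}
The term of degree $m$ in the minimal projective resolution of $M$ over $A_f$ is isomorphic to a direct summand of
\[
\hat Q_m\oplus\bigoplus_{i<m}\hat K_i .
\]
It is the whole of this module if $M$ or $S$ satisfies $(\ast C)$. For $M=S$, it is the whole module for all $m$ if and only if $S$ satisfies $(\ast C)$.
\end{corollary}

\begin{proof}
The multiplicities in that term are determined by the dimensions of $\Ext^m_{A_f}(M,T)$ for $T$ simple. Apply Theorem \ref{dim}, noting that $(\ast C)$ passes to direct summands.
\end{proof}

\begin{example}
Let $Q$ be the quiver with arrows $\alpha_2\colon1\to2$ and $\alpha_1\colon2\to1$. Take $A=\K Q/\langle\alpha_1\alpha_2\rangle$, and deform the relation to $\alpha_1\alpha_2=te_1$. The simple module $S_1$ has the resolution $0\to P_1\to P_2\to P_1\to S_1\to0$, so it satisfies $(\ast C)$, and $K_1=P_2$, $K_2=P_1$. Since $te_1\in\rad^2A_f$, we have $\Ext^1_{A_f}(S_1,S_1)=0$. Thus $K_0=0$, by the case $n=1$ of Theorem \ref{dim}. The minimal resolution over $A_f$ is
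\[
\cdots\to\hat P_1\oplus\hat P_2\to\hat P_1\oplus\hat P_2\to\hat P_2\to\hat P_1\to S_1\to0 .
\]
It has neither of the two shapes treated in \cite{RRR}.
\end{example}

\section{Smash products}\label{s:smash}

To replace $C(M,M)$ by its cohomology, we need a version of the Ore extension that is invariant under $A_\infty$-quasi-isomorphisms.

Let $(E,b)$ be an $A_\infty$-algebra and $U=sE$. Let $V$ be a complex and $H$ its tensor algebra, with the induced differential $d$. An \emph{action} of $V$ on $E$ is a chain map from $V$ to the complex of coderivations of $\T U$, whose differential is $[b,-]$. A Hochschild $2$-cocycle is the same as an action of $V=\K x$ with $|x|=1$, and in that case $H=\K[x]$.

Given an action, put
\[
\N=\T U\otimes H,\qquad b_\N=b\otimes1+1\otimes d.
\]
This is a dg $H$-module in which $v\in V$ acts by $v\otimes1+1\otimes v$. For $u\in U$, let $\lambda_u\colon\N\to\N$ place $u$ at the beginning of a word. Define $\Theta\colon\T(U\otimes H)\to\N$ by
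\[
\Theta(1)=1\otimes1,\qquad \Theta\big((u\otimes h)W\big)=\lambda_u\big(h\cdot\Theta(W)\big).
\]
Put $\pi_0=\epsilon\otimes1\colon\N\to H$ and $\pi_1=\pr\otimes1\colon\N\to U\otimes H$. The counit vanishes on the image of a coderivation, so $\pi_0$ is $H$-linear. It follows that
\begin{equation}\label{proj}
\pi_0\Theta=\epsilon,\qquad\pi_1\Theta=\pr .
\end{equation}
We also need the chain maps $\kappa=\Delta\otimes1\colon\N\to\T U\otimes\N$ and
\[
\mu\colon\N\otimes\N\to\T U\otimes\N,\qquad\mu\big((w\otimes h)\otimes n\big)=w\otimes h\cdot n .
\]

\begin{lemma}\label{theta}
We have $\kappa\Theta=\mu(\Theta\otimes\Theta)\Delta$. Moreover, let $G$ be a linear map from a tensor coalgebra to $\N$ with $\pi_1G(1)=0$, satisfying one of the following:
\begin{enumerate}
\item[(i)] $G$ has degree zero and $\kappa G=\mu(G\otimes G)\Delta$;
\item[(ii)] its source is $\T(U\otimes H)$ and $\kappa G=\mu(G\otimes\Theta+\Theta\otimes G)\Delta$.
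\end{enumerate}
In either case, $G$ is determined by $\pi_0G$ and $\pi_1G$.
\end{lemma}

\begin{proof}
Let $v\in V$ act on $\T U\otimes\N$ by $v\otimes1+1\otimes v$. Since $V$ acts by coderivations, $\kappa$ is $H$-linear. The definitions give
\begin{gather*}
\kappa\lambda_un=1\otimes\lambda_un+(\lambda_u\otimes1)\kappa n,\\
(\lambda_u\otimes1)\big(h\cdot\mu(n\otimes n')\big)=\mu\big(\lambda_u(h\cdot n)\otimes n'\big).
\end{gather*}
Suppose the first assertion holds on a word $W$, with $\Delta W=\sum W'\otimes W''$. Then
\[
\kappa\Theta((u\otimes h)W)=1\otimes\Theta((u\otimes h)W)+\sum\mu\big(\Theta((u\otimes h)W')\otimes\Theta(W'')\big).
\]
This is the assertion on $(u\otimes h)W$. The case of the empty word is clear.

For uniqueness, evaluate (i) or (ii) on a word $W$ and apply $\pr\otimes1_\N$. On the left we get the part of $G(W)$ in $\bigoplus_{n\ge1}U^{\otimes n}\otimes H=U\otimes\N$. On the right the first argument of $\mu$ enters only through $\pi_1$, so the term $1\otimes W$ of $\Delta W$ contributes nothing. Only $\pi_1G$ and the values of $G$ on shorter words occur, and we conclude by induction.
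\end{proof}

\begin{proposition}\label{smash}
The coderivation $b^\#$ of $\T(U\otimes H)$ with $\pr b^\#=\pi_1b_\N\Theta$ is an $A_\infty$-structure on $E\otimes H$, and $\Theta b^\#=b_\N\Theta$.
\end{proposition}

\begin{proof}
Clearly $b^\#_0=0$. Both $\Theta b^\#$ and $b_\N\Theta$ satisfy (ii): the first because $b^\#$ is a coderivation, the second because $\kappa$ and $\mu$ are chain maps. By \eqref{proj} both are killed by $\pi_0$, and they agree after applying $\pi_1$. So they are equal. Then $\pr(b^\#)^2=\pi_1\Theta(b^\#)^2=\pi_1b_\N^2\Theta=0$, and hence the coderivation $(b^\#)^2$ is zero.
\end{proof}

We denote this $A_\infty$-algebra by $E\#H$, or by $E\#_\phi\K[x]$ when the action is given by a cocycle $\phi$.

\begin{proposition}\label{inv}
\begin{enumerate}
\item[(a)] A quasi-isomorphism $I\colon E\to E'$ that commutes with actions of $V$ induces a quasi-isomorphism $E\#H\to E'\#H$.
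\item[(b)] If $\phi$ is a Hochschild $2$-cocycle of $E$ and $J$ is a coderivation of degree zero, then $E\#_\phi\K[x]$ and $E\#_{\phi+[b,J]}\K[x]$ are quasi-isomorphic.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The map $\tilde I=I\otimes1\colon\N\to\N'$ is an $H$-linear chain map. Let $I^\#$ be the coalgebra map with $\pr I^\#=\pi_1\tilde I\Theta$. The maps $\Theta'I^\#$ and $\tilde I\Theta$ satisfy (i) and agree after applying $\pi_0$ and $\pi_1$, so they are equal. Therefore
\[
\pr b'^\#I^\#=\pi_1b_{\N'}\tilde I\Theta=\pi_1\tilde I\Theta b^\#=\pr I^\#b^\#,
\]
and $I^\#$ is a morphism.

Filter $U\otimes H$ by the length of words in $H$. This filtration is exhaustive and bounded below, and $\Theta(u\otimes h)$ equals $u\otimes h$ plus terms with shorter words in $H$. On the associated graded spaces, $b_1^\#$ therefore becomes $b_1\otimes1+1\otimes d$, and $I_1^\#$ becomes $I_1\otimes1$. So $I^\#$ is a quasi-isomorphism.

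(b) Let $V'$ have basis $x,w,dw$, with $|x|=1$, $|w|=0$ and $dx=0$. Let these elements act by $\phi$, $J$ and $[b,J]$, and let $H'$ be the tensor algebra of $V'$. The maps $x\mapsto x$ and $x\mapsto x+dw$ are quasi-isomorphisms $\K x\to V'$, along which the action restricts to the two cocycles. They induce strict morphisms from the two smash products to $E\#H'$. These are quasi-isomorphisms by the same filtration and the K\"unneth formula.
\end{proof}

\section{Ext-algebras}

Fix an $A$-module $M$. We write $C=C(M,M)$, $L=L(M,M)$, $E=\Ext^*_A(M,M)$, $\chi=\chi_M$ and $\omega=\omega_M$.

\subsection{The product in the general case}

Let $\psi$ be the coderivation of $\T sC$ with
\[
\psi_0=-sf_M,\qquad\psi_1(sc)=-sDc,\qquad\psi_n=0\quad(n\ge2).
\]
The components of $[b,\psi]$ in arities $0$, $1$ and $2$ vanish by $\delta f_M=0$, by \eqref{central}, and by the Leibniz rule for $D$, respectively. The other components are trivially zero. So $\psi$ is a Hochschild $2$-cocycle.

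Give $E$ a minimal $A_\infty$-structure $b$, with morphisms $I$ and $P$ as in Section \ref{s:prelim}. Since $PI=1$, the map
\[
\phi=P\psi I
\]
is a coderivation of $\T sE$, and $[b,\phi]=0$. This is the cocycle \emph{induced by $f$ on $E$}. Its constant term is $\phi_0=-s\chi$. Let $X$ be the operator $\phi\otimes1+1\otimes x$ on $\T sE\otimes\K[x]$.

\begin{theorem}\label{main}
For every Hochschild $2$-cocycle $f$ and every $A$-module $M$, the maps
\begin{equation}\label{formula}
b_n^\#(u_1\otimes x^{i_1},\dots,u_n\otimes x^{i_n})
=(\pr b\otimes1)\,\lambda_{u_1}X^{i_1}\cdots\lambda_{u_n}X^{i_n}(1\otimes1),
\end{equation}
where $u_1,\dots,u_n\in sE$, define an $A_\infty$-structure on $E\otimes\K[x]$ that is quasi-isomorphic to the dg algebra $C_{A_f}(M,M)$.

In particular, $\Ext^*_{A_f}(M,M)$ is the cohomology of $b_1^\#$, its Yoneda product is induced by $b_2^\#$, and its $A_\infty$-structure is the minimal model of \eqref{formula}. Up to quasi-isomorphism, the result depends only on $(E,b)$ and on the Hochschild cohomology class of $\phi$.
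\end{theorem}

\begin{proof}
Formula \eqref{formula} is the structure of $E\#_\phi\K[x]$ from Proposition \ref{smash}. The last assertion is Proposition \ref{inv}(b). By Proposition \ref{model}, it remains to compare $E\#_\phi\K[x]$ with $L$.

We first show that $C\#_\psi\K[x]=L$, identifying $sc\otimes x^j$ with $s(cx^j)$. The coderivation $\psi$ does not shorten words, and $b_n=0$ on $C$ for $n\ge3$. So $b_n^\#=0$ for $n\ge3$, and $\psi_0$ does not contribute to $b_2^\#$. The operator $\psi_1\otimes1+1\otimes x$ sends $s(cx^j)$ to
\[
-s\big(Dc\,x^j+(-1)^{|c|}cx^{j+1}\big)=-s(x\cdot cx^j).
\]
It follows that
\[
b_2^\#\big(s(ax^i),s(cx^j)\big)=(-1)^{|a|+i}s(ax^i\cdot cx^j),
\]
so the products agree. The differentials are derivations that agree on $C$. They agree on $x$ as well, since $b_1^\#(s1\otimes x)=b_2(s1,\psi_0)=-sf_M$.

Next we make $I$ equivariant. Consider the complex of maps $\gamma\colon\T sE\to\T sC$ with $\Delta\gamma=(\gamma\otimes I+I\otimes\gamma)\Delta$, under the differential $[b,-]$. The map $\gamma\mapsto\pr\gamma$ identifies it with $\prod_{n\ge0}\Hom_\K((sE)^{\otimes n},sC)$. Composition with $P$ is a chain map from this complex to the complex of coderivations of $\T sE$. Both complexes are complete for the filtration by $n$, and the associated graded map is composition with $P_1$. Hence this chain map is a quasi-isomorphism.

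It sends the cocycle $I\phi-\psi I$ to zero, so $I\phi-\psi I=[b,\gamma]$ for some $\gamma$ of degree zero. Let $J$ be the coderivation of $\T sC$ with $\pr J=\pr\gamma P$. As $PI=1$, we have $JI=\gamma$, and therefore
\[
I\phi=(\psi+[b,J])I .
\]
Proposition \ref{inv} now gives quasi-isomorphisms
\[
E\#_\phi\K[x]\simeq C\#_{\psi+[b,J]}\K[x]\simeq C\#_\psi\K[x]=L. \qedhere
\]
\end{proof}

Each value of \eqref{formula} is a finite sum. For instance, omitting tensor signs, we have for $u,v\in sE$
\begin{align*}
b_1^\#(ux)&=b_2(u,\phi_0),\qquad b_1^\#(ux^2)=b_2(u,\phi_1\phi_0),\\
b_2^\#(ux,v)&=(-1)^{|v|}b_2(u,v)x+b_2(u,\phi_1v)\\
&\qquad+b_3(u,\phi_0,v)+(-1)^{|v|}b_3(u,v,\phi_0).
\end{align*}
Thus the higher products of $E$ enter the formula for the ordinary product when $\chi\ne0$.

\subsection{The product in cases (A) and (B)}

At the two extremes, where multiplication by $\chi$ is zero or injective, the Ext-algebra is an Ore extension.

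\begin{theorem}\label{ore}
\begin{enumerate}
\item[(a)] We have $\dim\Ext^n_{A_f}(M,M)=\sum_{i\le n}\dim E^i$ for all $n$ if and only if $\chi=0$. In this case the $A_\infty$-structure \eqref{formula} is minimal, and
\[
\Ext^*_{A_f}(M,M)\simeq E[x;\partial],\qquad xa=(-1)^{|a|}ax+\partial a .
\]
Here $|x|=1$, and $\partial$ is the derivation induced by $D-[g,-]$, for any $g\in C^1$ with $\delta g=f_M$.
\item[(b)] If $M$ satisfies $(\ast C)$, then $\dim\Ext^n_{A_f}(M,M)=\dim E^n$ for all $n$ if and only if $\chi$ is a non-zero-divisor in $E$. In this case
\[
\Ext^*_{A_f}(M,M)\simeq(E/E\chi)[y;\theta],\qquad ya=ay+\theta a .
\]
Here $|y|=2$, and $\theta$ is the derivation induced by $[\eta,-]$, with $\eta$ as in Lemma \ref{eta}.
\end{enumerate}
\end{theorem}

\begin{proof}
The statements on dimensions follow from Theorem \ref{dim}. In (a) we use the case $n=1$ for one direction, and the fact that $\chi=0$ implies $(\ast C)$ for the other.

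(a) Since $\phi_0=0$, we have $X^i(1\otimes1)=1\otimes x^i$, and so $b_1^\#=0$. The element $\xi=x-g$ is a cocycle, and $L=\bigoplus_jC\xi^j$ as complexes. For $c\in C$ we have $[\xi,c]=Dc-[g,c]\in C$. Passing to cohomology gives the Ore extension, with variable the class of $\xi$.

(b) Here $H^*(\F_1)=E/E\chi$, and by \eqref{split} we have $H^*(L)=\bigoplus_r(E/E\chi)y^r$, where $y$ is the class of $\eta$. The first summand is the image of $E$, so it is a subalgebra. For $c\in C$ we have $[x^2,c]=D^2c$, and hence $[\eta,c]\in\F_1$. Thus $[y,-]$ restricts to a derivation of this subalgebra.
\end{proof}

\begin{remark}
We explain how this covers the two cases of \cite{RRR}, for $M=S$.

Under $(\ast A)$, \cite[Theorem 3.12]{RRR} gives $\Ext^*_{A_f}(S,S)\simeq E\otimes\K[x]$ as graded spaces. So $\chi=0$ and (a) applies. All coefficients of the product are now explicit, by \eqref{rel} and \eqref{binom} with $\partial$ in place of $D$.

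Under $(\ast B)$, the same theorem gives $\dim\Ext^1_{A_f}(S,S)=\dim E^1$, so $Z^0(S,S)=0$. This says that $\chi\in E^2=\Hom_A(\Omega^2S,S)$ is surjective, where $\Omega$ denotes the syzygy. The two requirements of $(\ast B)$ in degree zero also give $\dim\Omega^2S=\dim S$. Hence $\chi\colon\Omega^2S\to S$ is an isomorphism, and multiplication by $\chi$ is a bijection $E^n\to E^{n+2}$ for all $n\geq 0$. So $(\ast C)$ holds and (b) applies, with $E/E\chi=E^0\oplus E^1$ and $\theta=0$. This is \cite[Theorem 5.4]{RRR}.
\end{remark}

\subsection{Finiteness}

Noetherian means left noetherian.

\begin{theorem}\label{noeth}
\begin{enumerate}
\item[(a)] Assume that $E$ is noetherian. If $\chr\K>0$ or $M$ satisfies $(\ast C)$, then $\Ext^*_{A_f}(M,M)$ is noetherian.
\item[(b)] If $\chr\K=0$ and $\Ext^*_{A_f}(S,S)$ is noetherian, then $S$ satisfies $(\ast C)$.
\end{enumerate}
\end{theorem}

\begin{proof}
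(a) We first find a cocycle in $L$ with leading term $x^m$, for some even $m>0$. Under $(\ast C)$ we take $\eta$. Suppose that $\chr\K=p>0$. By \eqref{dx}, $w_i=-\delta(x^{2p^i})$ lies in $C$ for all $i\ge0$, and it is a cocycle of odd degree. Since $E$ is noetherian, for some $n$ we can write $w_n=\sum_{i<n}u_iw_i+\delta g$, with $g\in C$ and cocycles $u_i\in C$ of even degree. Then
\[
x^{2p^n}-\sum_{i<n}u_ix^{2p^i}+g
\]
is the required cocycle.

So $E$ and $x^m$ consist of permanent cycles of the multiplicative spectral sequence. They generate a polynomial ring $E[x^m]\subset\E_1$, which is noetherian, and $\E_1$ is a finitely generated left module over it. The algebra $\E_\infty$ is a subquotient of this module, so it is noetherian. As $\E_\infty$ is the associated graded algebra of $\Ext^*_{A_f}(M,M)$ for an increasing exhaustive filtration indexed by $p\ge0$, the latter is noetherian too.

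(b) Take $M=S$. For an $A$-module $N$, taking the coefficient of $x^n$ in a cocycle of degree $n$ defines a map
\[
\ell\colon\Ext^n_{A_f}(N,S)\to\Hom_A(N,S),
\]
and these maps preserve products. The spaces $\mathfrak a_n=\ell(\Ext^n_{A_f}(S,S))$ are ideals of the semisimple algebra $E^0$, so $\mathfrak a_n=\mathfrak a_n^2\subset\mathfrak a_{2n}$. If $n>0$ and $a\in\mathfrak a_{2n}$, then $d_2(ax^{2n})=0$. Since $\chr\K=0$, \eqref{diff} gives $a\omega\in E^1\chi$. It therefore suffices to show that the ideal $\mathfrak a=\sum_{n>0}\mathfrak a_n$ contains $1$.

By induction on the length of $N$, each $\Ext^*_{A_f}(N,S)$ is a finitely generated left module over the noetherian algebra $\Ext^*_{A_f}(S,S)$. Take $N=A$. Then $\E_1=\Hom_A(A,S)\otimes\K[x]$ and all differentials vanish, so $\ell$ maps $\Ext^n_{A_f}(A,S)$ onto $\Hom_A(A,S)=S$ for every $n$. Choosing $n$ larger than the degrees of the generators, we get $S=\mathfrak aS$. The ideal $\mathfrak a$ is generated by a central idempotent of $E^0=\End_A(S)$, which must then be $1$.
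\end{proof}

Our last example shows that $(\ast C)$ is not automatic.

\begin{example}\label{counter}
Assume that $\chr\K\ne2$ and that $q\in\K$ satisfies $q^2=-1$. Let
\[
B=\K\langle\alpha,\beta,\gamma\rangle/\langle\beta^4,\ \gamma^4,\ \alpha\beta-\beta\alpha,\ \alpha\gamma+\gamma\alpha,\ \gamma\beta-q\beta\gamma-\alpha^3\rangle .
\]
The element $\alpha$ anticommutes with $\gamma\beta-q\beta\gamma=\alpha^3$, so $\alpha^4=0$.

\emph{The algebra $B$ is an infinitesimal deformation.} Let $\sigma$ be the automorphism of $B_0=\K[\alpha,\beta]/\langle\alpha^4,\beta^4\rangle$ with $\sigma(\alpha)=-\alpha$ and $\sigma(\beta)=q\beta$. There is a $\sigma$-derivation $\vartheta$ of $B_0$ with $\vartheta(\alpha)=0$ and $\vartheta(\beta)=\alpha^3$. Indeed, it sends $\alpha\beta-\beta\alpha$ to $-2\alpha^4=0$, it kills $\alpha^4$, and it sends $\beta^4$ to $(1+q+q^2+q^3)\alpha^3\beta^3=0$. In the Ore extension $B_0[\gamma;\sigma,\vartheta]$ the element $\gamma^4$ is central, because
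\[
\gamma^4\beta=q^4\beta\gamma^4+(q^3-q^2+q-1)\alpha^3\gamma^3=\beta\gamma^4 .
\]
The quotient by $\gamma^4$ is $B$, which therefore has basis $\alpha^i\beta^j\gamma^l$ with $0\le i,j,l\le3$. The element $t=\alpha^2$ is central, and $B$ is free over $\K[t]/(t^2)$. So $B=A_f$ for the quantum complete intersection
\[
A=\K\langle\alpha,\beta,\gamma\rangle/\langle\alpha^2,\ \beta^4,\ \gamma^4,\ \alpha\beta-\beta\alpha,\ \alpha\gamma+\gamma\alpha,\ \gamma\beta-q\beta\gamma\rangle ,
\]
where we use the monomial basis to write $B=A\oplus At$. The relations of $B$ are homogeneous for
\[
\deg\alpha=(2,0),\qquad\deg\beta=(3,1),\qquad\deg\gamma=(3,-1).
\]
Both algebras are local, and $S=\K$.

\emph{Condition $(\ast C)$ fails.} By \cite[Theorem 3.7 and Lemma 5.2]{BO}, the algebra $E=\Ext^*_A(\K,\K)$ is a twisted tensor product of
\[
\K[u_\alpha],\qquad\K[u_\beta,v_\beta]/\langle u_\beta^2\rangle,\qquad\K[u_\gamma,v_\gamma]/\langle u_\gamma^2\rangle ,
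\]
in which the generators commute up to nonzero scalars. The classes $u_\alpha,u_\beta,u_\gamma\in E^1$ are dual to the generators of $A$, and $v_\beta,v_\gamma\in E^2$ are dual to the relations $\beta^4,\gamma^4$. Thus $E$ is noetherian and $\dim E^2=6$. But $B$ is a connected graded algebra with five relations, so $\dim\Ext^2_B(\K,\K)\le5$.

By Theorem \ref{dim}, $(\ast C)$ fails. Notice that $\hat Q_2$ is not even a direct summand of the term of degree two in the minimal resolution over $A_f$, in contrast with the pattern observed in \cite[\S3.1]{RRR}.

\emph{If $\chr\K=0$, then $\Ext^*_B(\K,\K)$ is not finitely generated.} Give each dual basis vector in $\Lambda_A$ the internal degree of the tensor it is dual to, and give $x$ the internal degree $\deg t=(4,0)$. This grades the dg algebra $L$. Define the \emph{weight} of an element of cohomological degree $n$ and internal degree $(i,\nu)$ to be $(i-4n,\nu)$. Then $\delta$ has weight $(-4,0)$, and the generators have the following weights:
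\[
\begin{array}{cccccc}
x&u_\alpha&u_\beta&u_\gamma&v_\beta&v_\gamma\\
(0,0)&(-2,0)&(-1,1)&(-1,-1)&(4,4)&(4,-4).
\end{array}
\]
The class $\chi$ is nonzero because $(\ast C)$ fails. It has internal degree $(4,0)$, so it is a multiple of $u_\alpha^2$. Hence $\chi$ is a non-zero-divisor, and $\E_2$ has a basis of monomials $u\,v_\beta^jv_\gamma^lx^{2r}$, with $u$ a product of distinct elements among $u_\alpha,u_\beta,u_\gamma$. The weight $(w,\nu)$ of such a monomial satisfies:
\begin{enumerate}
\item[(1)] if $j=l=0$, then $-4\le w\le0$ and $|\nu|\le1$;
\item[(2)] otherwise $w\ge0$, and either $w\ge4$ or $|\nu|\ge3$.
\end{enumerate}
No monomial has weight $(-5,1)$ or $(3,1)$. Therefore $u_\beta x^{2r}$ survives, and $\Ext^{2r+1}_B(\K,\K)$ has a nonzero class of weight $(-1,1)$ for every $r\ge0$.

Suppose that two nonzero homogeneous classes of positive cohomological degree have weights adding up to $(-1,1)$. One of them has $w<0$, so its weight is of type (1). The other then has $w\le3$ and $|\nu|\le2$, so its weight is also of type (1), and it must have $w=0$. It is therefore represented in $\E_2$ by a multiple of $x^{2r}$ with $r>0$. This is impossible, because $d_2(x^{2r})=\pm r\omega x^{2r-2}\neq0$. So the classes of weight $(-1,1)$ are indecomposable, and $\Ext^*_B(\K,\K)$ needs a new generator in every odd degree.
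\end{example}

\end{document}
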